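\documentclass{amsart}
\usepackage{amsfonts,amssymb,amsmath,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{question}[theorem]{Question}

\theoremstyle{remark}
\newtheorem{remark}{Remark}

\numberwithin{equation}{section}

\def\R{\mathbb R}
\def\Z{\mathbb Z}
\def\cQ{\mathcal Q}

\begin{document}

\title[One-sided irregularities on progressions]{On one-sided irregularities of sequences relative to arithmetic progressions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
By a theorem of Roth, a sequence of $N$ real numbers of absolute value at least one has a sum of size $\gg N^{1/4}$ over some arithmetic progression. We determine the corresponding exponent when the terms add up to zero and the sign of the sum is prescribed: it is $1/5$. This exponent cannot be raised even for bounded sequences. In particular, in a balanced two-colouring of $\{1,\dots,N\}$, each colour exceeds the other by at least $N^{1/5}/14$ on some progression.
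\end{abstract}

\maketitle

\section{Introduction}

Let $f$ be a real-valued function on $[N]=\{1,\dots,N\}$, where $N \geq 2$. For an arithmetic progression $P\subseteq [N]$, write $f(P)=\sum_{n\in P}f(n)$. If $|f(n)|\geq 1$ for all $n$, then Roth's discrepancy theorem~\cite{Ro64} provides a progression with
\begin{align*}
|f(P)| \gg N^{1/4}.
\end{align*}
(Roth stated his result for sets of integers, but his proof applies to real sequences.) The proof is a mean square estimate, and it gives no information on the sign of $f(P)$. Let us call $f$ \emph{balanced} if $f([N])=0$, and define its \emph{excess} to be
\begin{align*}
E(f) := \max_{P} f(P),
\end{align*}
where $P$ runs over all arithmetic progressions in $[N]$.

\begin{question}\label{q1}
Let $f$ be balanced, with $|f(n)|\geq 1$ for all $n$. Must we have $E(f)\gg N^{1/4}$? If not, which exponent takes the place of $1/4$?
\end{question}

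The two-sided problem is completely understood. Beck~\cite{Be81} showed that Roth's bound is sharp up to a power of $\log N$, and Matou\v{s}ek and Spencer~\cite{MS96} removed the logarithm. One-sided estimates go back to Roth's later papers~\cite{Ro67a,Ro67b}, which treat bounded real sequences and progressions with a given number $k$ of terms, with $N$ large in terms of $k$. The subject was pursued by S\'ark\"ozy (see~\cite{Sa78} and the other parts of that series). To our knowledge the exponent in Question~\ref{q1} has not been determined. We show that it is $1/5$.

\begin{theorem}\label{t1}
(i) Every balanced $f:[N]\to\R$ satisfies
\begin{align*}
E(f) \gg \left(\frac{N}{\log N}\right)^{1/5}\cdot \frac{1}{N}\sum_{n=1}^{N}|f(n)|.
\end{align*}
(ii) For every large $N$, there exists a balanced $f$ with $|f(n)|\geq 1$ for all $n$ and
\begin{align*}
E(f) \ll N^{1/5}(\log N)^{3/5}.
\end{align*}
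The implied constants are absolute.
\end{theorem}

For bounded sequences the logarithm in the lower bound can be removed. One might expect that boundedness would also restore the exponent $1/4$, but it does not.

\begin{theorem}\label{t2}
(i) If $f$ is balanced and $1\leq |f(n)|\leq \Lambda$ for all $n$, then
\begin{align*}
E(f) \geq \frac{1}{14}\left(\frac{N}{\Lambda}\right)^{1/5}.
\end{align*}
(ii) For any $\epsilon>0$ there is a constant $\Lambda$ with the following property. For every large $N$, there exists a balanced $f$, taking at most $\Lambda$ distinct values, such that $1\leq |f(n)|\leq \Lambda$ for all $n$ and
\begin{align*}
E(f) \leq N^{1/5+\epsilon}.
\end{align*}
\end{theorem}

\begin{remark}
(a) Some condition on $f([N])$ is needed, as the constant sequence $-1$ shows.\\
(b) The lower bounds apply to $-f$ as well, and so they give large sums of both signs. For example, let $A\subseteq[N]$ have $\eta N$ elements, with $0<\eta\leq 1/2$. Taking $f=\pm(1_A-\eta)/\eta$ in Theorem~\ref{t2}(i), we find progressions $P_+$ and $P_-$ with
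\begin{align*}
\pm\big(|A\cap P_\pm|-\eta|P_\pm|\big)\geq \tfrac{1}{14}\,\eta^{6/5}N^{1/5}.
\end{align*}
(c) The constant $\Lambda$ in Theorem~\ref{t2}(ii) grows as $\epsilon$ decreases. For the narrower class of balanced sequences with values $\pm1$, we prove the lower bound $N^{1/5}/14$, and~\cite{MS96} gives examples with excess $O(N^{1/4})$. We do not determine the exact exponent for that class.
\end{remark}

The lower bounds rest on the following observation. Along a residue class modulo $r$, the partial sums of $f$ never rise by more than $E(f)$, so they stay within $E(f)$ of a non-increasing function. As $f$ is balanced, the total decrease over all the classes is at most $rE(f)$. Thus, apart from an error that is small in $\ell^1$, a one-sided bound is as good as a two-sided one. For bounded sequences we combine this with Roth's argument. For general sequences we use a form of the $\delta$-symbol of Duke, Friedlander and Iwaniec~\cite{DFI93}. The examples are built from residue classes to prime moduli of size about $N^{2/5}$.

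Section~\ref{spre} sets up these two tools. We prove part (i) of each theorem in Section~\ref{slow}, and part (ii) of each theorem in Section~\ref{sup}.

\section{Preliminaries}\label{spre}

\subsection{Notation}

Functions on $[N]$ are extended by zero to $\Z$, and $\|\cdot\|_1$, $\|\cdot\|_2$ are the norms of $\ell^1(\Z)$, $\ell^2(\Z)$. We put $e(x)=e^{2\pi i x}$ and $\widehat f(\alpha)=\sum_n f(n)e(n\alpha)$. The number of divisors of $r$ is $\tau(r)$.

A progression with one term is given the common difference $1$. Every progression in $[N]$ then has difference less than $N$, and there are at most $N^3$ progressions in all.

\subsection{Partial sums along residue classes}\label{sdec}

Let $f$ be balanced and put $K=E(f)$, so that $K\geq 0$. Fix an integer $r\geq 1$. Set $u_r(n)=0$ for $n\notin[N]$, and define recursively
\begin{align*}
u_r(n)=\max\{0,\ u_r(n-r)+f(n)\}\qquad (1\leq n\leq N).
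\end{align*}
This is Lindley's recursion from queueing theory~\cite{Li52}. By induction, $u_r(n)$ is either zero or a sum $f(n)+f(n-r)+\dots+f(n-jr)$ with $n-jr\geq 1$. Therefore
\begin{align}\label{ubd}
0\leq u_r(n)\leq K,\qquad \|u_r\|_2^2\leq NK^2.
\end{align}
Now define $D_r:\Z\to\R$ by
\begin{align}\label{dec}
f(n)=u_r(n)-u_r(n-r)-D_r(n),
\end{align}
and write $D_r=D_r^+-D_r^-$ for its positive and negative parts.

For $n\in[N]$ we have $D_r(n)=\max\{0,-u_r(n-r)-f(n)\}$, which lies between $0$ and $|f(n)|$. For $n\notin [N]$ we have $D_r(n)=-u_r(n-r)$, which vanishes unless $N<n\leq N+r$. Hence
\begin{align}\label{dpt}
D_r^+(n)\leq |f(n)|,\qquad D_r^-(n)\leq K\cdot 1_{(N,N+r]}(n).
\end{align}
Summing~\eqref{dec} over $\Z$ and using the fact that $f$ is balanced, we get $\sum_n D_r(n)=0$. It follows that
\begin{align}\label{dl1}
\|D_r^+\|_1=\|D_r^-\|_1\leq rK.
\end{align}

\subsection{A smooth Farey dissection}\label{sfar}

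We need a partition of unity on $\R/\Z$ whose $r$th piece is concentrated near the fractions with denominator $r$. Such partitions are equivalent to the $\delta$-symbol expansions of~\cite{DFI93,HB96}. We derive a convenient one directly.

For $v\in\R^2$ let
\begin{align*}
\Psi(v)=(2\pi|v|^2-1)e^{-\pi|v|^2}.
\end{align*}
The Fourier transform of $\Psi$ is $-\Psi$. Let $\Gamma\subset\R^2$ be a lattice of covolume one. Its dual is its rotation through a right angle, so Poisson summation gives $\sum_{v\in\Gamma}\Psi(v)=0$. As $\Psi(0)=-1$, we obtain
\begin{align}\label{prim}
\sum_{\substack{v\in\Gamma/\{\pm1\}\\ v\ {\rm primitive}}}H(v)=1,\qquad\text{where}\quad H(v):=\sum_{j\in\Z\setminus\{0\}}\Psi(jv).
\end{align}
The function $H$ is smooth away from the origin, and all its derivatives decay rapidly at infinity. In one variable, the Fourier transform of $(2\pi t^2-1)e^{-\pi t^2}$ is $-2\pi\xi^2e^{-\pi\xi^2}$. Poisson summation in $j$ therefore gives
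\begin{align*}
H(v)=1-\frac{2\pi}{|v|^3}\sum_{j\neq 0}j^2e^{-\pi j^2/|v|^2}.
\end{align*}
Thus $H-1$ vanishes to infinite order at the origin. Setting $H(0)=1$ makes $H$ a Schwartz function on $\R^2$.

Let $Q$ be a large real number. For $r\geq 1$ and $\alpha\in\R$, put
\begin{align*}
m_r(\alpha)=\sum_{\substack{a\in\Z\\ (a,r)=1}}H\left(\frac rQ,\ Q(r\alpha-a)\right),\qquad w_r=\left(1+\frac rQ\right)^{-1}.
\end{align*}
Each $m_r$ is smooth and has period one, so $m_r=\widehat{k_r}$ for some $k_r\in\ell^1(\Z)$. We record three properties.

(i) Apply~\eqref{prim} to the lattice $\Gamma_\alpha=\{(r/Q,Q(r\alpha-a)):r,a\in\Z\}$. Up to sign, its primitive vectors are $(0,Q)$ and those that appear in the sums $m_r(\alpha)$. So, for every $\alpha$,
\begin{align}\label{p1}
\sum_{r\geq 1}m_r(\alpha)=\kappa,\qquad\text{where}\quad \kappa:=1-H(0,Q)\geq \frac12.
\end{align}

(ii) Unfolding the sum over $a$ gives
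\begin{align*}
k_r(n)=\frac{c_r(n)}{rQ}\int_{\R}H\left(\frac rQ,y\right)e\left(-\frac{ny}{rQ}\right)dy,
\end{align*}
where $c_r(n)$ is the Ramanujan sum. Since $H$ is a Schwartz function, the integral is $O\big(w_r^4(1+|n|/rQ)^{-2}\big)$. Using $|c_r(n)|\leq\sum_{d\mid(r,n)}d$, we find that
\begin{align}\label{p2}
\|k_r\|_1\ll w_r^4\sum_{d\mid r}\frac{d}{rQ}\sum_{j\in\Z}\left(1+\frac{|j|d}{rQ}\right)^{-2}\ll \tau(r)w_r^4.
\end{align}

(iii) A lattice of covolume one has at most $2\pi\rho^2+2$ primitive vectors of length at most $\rho$. Indeed, if the lattice points of this disc are collinear then at most two of them are primitive, and otherwise Pick's formula applies to their convex hull. For $v=(v_1,v_2)=(r/Q,Q(r\alpha-a))$ we have $|1-e(r\alpha)|\leq 2\pi|v_2|/Q$. So, uniformly in $\alpha$,
\begin{align}\label{p3}
\sum_{r\geq1}w_r^{-1}\,|m_r(\alpha)|\,|1-e(r\alpha)|
\leq\frac{2\pi}{Q}\sum_{\substack{v\in\Gamma_\alpha\\ v\ {\rm primitive}}}(1+|v_1|)\,|v_2|\,|H(v)|\ll\frac1Q.
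\end{align}

\section{Large positive and negative sums on progressions}\label{slow}

In this section $f$ is balanced, $K=E(f)$, and $u_r$, $D_r$ are as in subsection~\ref{sdec}.

\subsection{General sequences}

We have $K\geq\max f\geq\|f\|_1/2N$, so in proving Theorem~\ref{t1}(i) we may assume that $N$ is large.

Multiply~\eqref{p1} by $\widehat f(\alpha)$, and use~\eqref{dec} with difference $r$ in the $r$th term. This gives
\begin{align}\label{split}
\kappa f=G-\sum_{r\geq1}k_r*D_r,
\end{align}
where
\begin{align*}
\widehat G(\alpha)=\sum_{r\geq1}m_r(\alpha)\,(1-e(r\alpha))\,\widehat{u_r}(\alpha).
\end{align*}
By~\eqref{ubd}, \eqref{dl1} and~\eqref{p2}, both series converge absolutely in $\ell^1(\Z)$.

We bound the last term of~\eqref{split} in $\ell^1$. By~\eqref{dl1} and~\eqref{p2},
\begin{align}\label{b1}
\sum_{r\geq1}\|k_r*D_r\|_1\ll K\sum_{r\geq1}r\,\tau(r)\,w_r^4\ll KQ^2\log Q.
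\end{align}

We bound $G$ in $\ell^2$. The Cauchy--Schwarz inequality and~\eqref{p3} give
\begin{align*}
|\widehat G(\alpha)|^2
&\leq\Big(\sum_{r}w_r^{-2}|m_r(\alpha)|^2|1-e(r\alpha)|^2\Big)\Big(\sum_r w_r^2|\widehat{u_r}(\alpha)|^2\Big)\\
&\ll\frac1{Q^2}\sum_r w_r^2|\widehat{u_r}(\alpha)|^2.
\end{align*}
Since $\sum_r w_r^2\leq Q$, Parseval's identity and~\eqref{ubd} show that $\|G\|_2^2\ll NK^2/Q$. Therefore
\begin{align}\label{b2}
\sum_{n=1}^N|G(n)|\leq N^{1/2}\|G\|_2\ll\frac{NK}{Q^{1/2}}.
\end{align}

Take absolute values in~\eqref{split}, sum over $[N]$, and apply~\eqref{b1} and~\eqref{b2}. We obtain
\begin{align*}
\|f\|_1\ll K\left(Q^2\log Q+\frac{N}{Q^{1/2}}\right).
\end{align*}
With $Q=(N/\log N)^{2/5}$ this becomes
\begin{align*}
\|f\|_1\ll KN^{4/5}(\log N)^{1/5},
\end{align*}
which is Theorem~\ref{t1}(i).

\subsection{Bounded sequences}

Now assume that $1\leq|f(n)|\leq\Lambda$ on $[N]$. Since $f$ takes a positive value, $K\geq1$. For an integer $L\geq1$, put
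\begin{align*}
S_rf(n)=\sum_{j=0}^{L-1}f(n-jr).
\end{align*}
We estimate $\sum_{r\leq 2L}\|S_rf\|_2^2$ from both sides.

(i) The lower bound is Roth's~\cite{Ro64}. By Dirichlet's theorem, for every $\alpha$ there is an $r\leq 2L$ such that $r\alpha$ lies within $1/2L$ of an integer. For this $r$ we have $|\sum_{j=0}^{L-1}e(jr\alpha)|\geq 2L/\pi$. By Parseval's identity,
\begin{align}\label{roth}
\sum_{r\leq 2L}\|S_rf\|_2^2\geq\frac{4L^2}{\pi^2}\|f\|_2^2\geq\frac{4L^2N}{\pi^2}.
\end{align}

(ii) Let $r\leq 2L$. From~\eqref{dec} we get
\begin{align*}
S_rf(n)=\big(u_r(n)-u_r(n-Lr)\big)+S_rD_r^-(n)-S_rD_r^+(n).
\end{align*}
As $u_r\geq0$, the first term has squared norm at most $2\|u_r\|_2^2\leq 2NK^2$. By~\eqref{dpt}, the $L$ translates of $D_r^-$ in the second term have disjoint supports, so
\begin{align*}
\|S_rD_r^-\|_2^2\leq LrK^2\leq 2L^2K^2.
\end{align*}
For the third term, \eqref{dpt} and~\eqref{dl1} give
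\begin{align*}
\|S_rD_r^+\|_2^2\leq L^2\|D_r^+\|_2^2\leq L^2\Lambda\|D_r^+\|_1\leq 2L^3\Lambda K.
\end{align*}
Hence
\begin{align}\label{upper}
\sum_{r\leq 2L}\|S_rf\|_2^2\leq 12L\left(NK^2+L^2K^2+L^3\Lambda K\right).
\end{align}

Comparing~\eqref{roth} with~\eqref{upper}, and noting that $3\pi^2<30$, we arrive at
\begin{align*}
N\leq 30\left(\frac{NK^2}{L}+LK^2+L^2\Lambda K\right).
\end{align*}
Choose $L=\lceil 90K^2\rceil\leq 91K^2$. The first term on the right then contributes at most $N/3$, and so
\begin{align*}
N\leq 45\,(91+91^2)\,\Lambda K^5<14^5\Lambda K^5.
\end{align*}
This proves Theorem~\ref{t2}(i).

\section{Sequences with small positive sums on progressions}\label{sup}

\subsection{Superposing residue classes}\label{scon}

Let $Q\geq N^{2/5}$, let $\cQ$ be a finite set of primes greater than $Q$, and let $h\geq 1$ be an integer. For each $q\in\cQ$ choose residues $a_{q,1},\dots,a_{q,h}$ modulo $q$, not necessarily distinct. For $n\in[N]$ put
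\begin{align*}
g(n)=\#\{(q,i):n\equiv a_{q,i}\ ({\rm mod}\ q)\},
\end{align*}
and let
\begin{align*}
\mu=h\sum_{q\in\cQ}\frac1q,\qquad \bar g=\frac1N\sum_{n=1}^Ng(n).
\end{align*}
Our parameters will be such that $0<\bar g\leq1/2$. We then define $f$ on $[N]$ by
\begin{align*}
f(n)=1-\frac{g(n)}{\bar g}.
\end{align*}
This sequence is balanced. It equals $1$ where $g$ vanishes, and it is at most $-1$ elsewhere.

For a progression $P\subseteq[N]$ with difference $r$, set
\begin{align*}
Y_{q,i}(P)&=\#\{n\in P:n\equiv a_{q,i}\ ({\rm mod}\ q)\}-\frac{|P|}{q},\\
Z(P)&=\sum_{\substack{q\in\cQ\\ q\nmid r}}\ \sum_{i=1}^hY_{q,i}(P).
\end{align*}
If $q\nmid r$, then each class modulo $q$ contains $\lfloor|P|/q\rfloor$ or $\lceil|P|/q\rceil$ terms of $P$. So, as a function of $a_{q,i}$, the quantity $Y_{q,i}(P)$ has mean zero, is at most one in absolute value, and lies in an interval of length one.

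If $q\mid r$, then $|P|\leq 2N/q$, and so $Y_{q,i}(P)\geq-2N/Q^2$. This is the step that treats the two signs differently, since $Y_{q,i}(P)$ can be positive and of size $N/q$. As $r<N<Q^3$, at most two primes of $\cQ$ divide $r$.

Suppose now that
\begin{align}\label{zbd}
|Z(P)|\leq T\quad\text{for every progression }P\subseteq[N].
\end{align}
Taking $P=[N]$ shows that
\begin{align}\label{mean}
|\bar g-\mu|\leq T/N.
\end{align}
For any $P$ we have
\begin{align*}
\bar g\,f(P)=(\bar g-\mu)|P|-Z(P)-\sum_{\substack{q\in\cQ\\ q\mid r}}\ \sum_{i=1}^hY_{q,i}(P),
\end{align*}
and therefore
\begin{align}\label{ebd}
E(f)\leq\frac{1}{\bar g}\left(2T+\frac{4hN}{Q^2}\right).
\end{align}
It remains to choose the residues so that~\eqref{zbd} holds with $T$ close to $Q^{1/2}$.

\subsection{General sequences}

Take $Q=N^{2/5}(\log N)^{1/5}$ and $h=\lfloor\frac12\log Q\rfloor$, and let $\cQ$ consist of the primes in $(Q,2Q]$. By the prime number theorem, $\mu\to\frac12\log2=0.346\ldots$ as $N\to\infty$, and $h|\cQ|\leq Q$ for large $N$.

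Choose the $a_{q,i}$ independently and uniformly at random, and put $T=(2Q\log N)^{1/2}$. Hoeffding's inequality~\cite{Ho63} states that a sum of $s$ independent variables of mean zero, each lying in an interval of length one, exceeds $T$ in absolute value with probability at most $2\exp(-2T^2/s)$. So for each $P$,
\begin{align*}
{\rm Prob}\big(|Z(P)|>T\big)\leq 2\exp(-2T^2/Q)=2N^{-4}.
\end{align*}
There are at most $N^3$ progressions, so some choice of residues satisfies~\eqref{zbd}. By~\eqref{mean} we then have $1/4\leq\bar g\leq1/2$ for large $N$, and~\eqref{ebd} gives
\begin{align*}
E(f)\ll(Q\log N)^{1/2}+\frac{N\log N}{Q^2}\ll N^{1/5}(\log N)^{3/5}.
\end{align*}
This proves Theorem~\ref{t1}(ii).

\subsection{Bounded sequences}

Independent residues give no bound on $g$ that is uniform in $N$. We therefore take all the residues from a single integer whose size is a fixed power of $N$. This keeps $g$ bounded, and it leaves enough independence to estimate one high moment, in the way that is familiar from proofs of the Erd\H{o}s--Kac theorem (see~\cite{GS07}).

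We may assume that $\epsilon\leq1/4$. Take $Q=N^{2/5}$ and $h=1$, and let $\cQ$ consist of the primes in $(Q,Q^{1+\epsilon}]$. All of these primes are at most $N^{1/2}$. By Mertens' theorem $\mu\to\log(1+\epsilon)$, and this limit lies strictly between $\epsilon/2$ and $1/4$.

Put $k=\lceil4/\epsilon\rceil$. Choose $m$ uniformly at random from $\{1,\dots,N^{2k}\}$, and let $a_{q,1}\equiv-m\pmod q$ for every $q\in\cQ$. Then $g(n)$ is the number of primes of $\cQ$ that divide $n+m$. Thus $Q^{g(n)}\leq n+m\leq 2Q^{5k}$, and once $Q>2$ we have
\begin{align}\label{gbd}
0\leq g(n)\leq 5k.
\end{align}

Fix a progression $P$, and expand $Z(P)^{2k}$ as a sum of at most $|\cQ|^{2k}\leq N^k$ products
\begin{align*}
Y_{q_1,1}(P)\cdots Y_{q_{2k},1}(P).
\end{align*}
Each product is at most one in absolute value, and is periodic in $m$ with period at most $N^k$. Its expectation therefore differs from its mean over a full period by at most $2N^{-k}$. By the Chinese remainder theorem, the mean over a period vanishes if some prime occurs exactly once among $q_1,\dots,q_{2k}$. Every other tuple involves at most $k$ distinct primes, and there are at most $k^{2k}|\cQ|^k$ such tuples. Hence
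\begin{align*}
\mathbb E\,Z(P)^{2k}\leq k^{2k}|\cQ|^k+2.
\end{align*}
Let $T=|\cQ|^{1/2}N^{\epsilon/2}$, so that $T\leq N^{1/5+7\epsilon/10}$. By Markov's inequality,
\begin{align*}
{\rm Prob}\big(|Z(P)|>T\big)\leq(k^{2k}+2)N^{-k\epsilon}\leq(k^{2k}+2)N^{-4}.
\end{align*}
So, for $N$ large in terms of $\epsilon$, there is an $m$ for which~\eqref{zbd} holds.

For this $m$, inequality~\eqref{mean} gives $\epsilon/2\leq\bar g\leq1/2$. By~\eqref{gbd}, the sequence $f$ takes at most $5k+1$ values, and $1\leq|f(n)|\leq10k/\epsilon$. Finally, \eqref{ebd} gives
\begin{align*}
E(f)\leq\frac2\epsilon\left(2N^{1/5+7\epsilon/10}+4N^{1/5}\right)\leq N^{1/5+\epsilon}
\end{align*}
for large $N$. This proves Theorem~\ref{t2}(ii), with $\Lambda=10k/\epsilon$.

\begin{remark}
By Roth's theorem, the sequences of this section have $|f(P)|\gg N^{1/4}$ for some $P$. When $\epsilon<1/20$ and $N$ is large, this sum must be negative. So the largest positive and the largest negative sums of a bounded balanced sequence can differ in size by a factor of $N^{1/20-\epsilon}$.
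\end{remark}

\end{document}
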